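# The Upper Nitsche Bound for $n$-Harmonic Mappings Between Annuli

Claude

*Autonomous unpublished manuscript*

### *Free Lagrangians and conformal balancing*

**Abstract.** In dimensions $n\ge4$, Iwaniec and Onninen proved that the radial $n$-harmonic map between two annuli minimizes the conformal energy as long as its elasticity stays below a constant $\alpha_n$. We show that $\alpha_n$ is never optimal, and that the optimal constant is $\sqrt{(n-1)/(n-3)}$ for all large $n$. For thin domain annuli we find an explicit necessary and sufficient condition for minimality in every dimension. For wide domain annuli the upper Nitsche bound disappears: the radial map is minimal however thick the target. The ratio of radii at which this sets in is asymptotic to $\frac12\sqrt n\log n$.

## 1. Introduction and Overview

### 1.1. Basic notation

Throughout, $n\ge4$ and $m=n-1$. We deform $\mathbb A=\mathbb A(r,R)$ onto $\mathbb A^*=\mathbb A(r_*,R_*)$ in $\mathbb R^n$, where all radii are positive. Put $L=\log(R/r)$ and write $x=re^t\omega$, with $0<t<L$ and $\omega\in\mathbb S=\mathbb S^m$. The sphere carries its probability measure, $\nabla$ is the spherical gradient, and $|Dh|^2=|h_t|^2+|\nabla h|^2$. For $h=e^u\Phi$ with $|\Phi|=1$, the two energies of [IO], divided by the area $\omega_{n-1}$ of $\mathbb S$, are
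$$
\mathscr E_h=\int_0^L\!\!\int_{\mathbb S}|Dh|^n,\qquad 
\mathscr F_h=\int_0^L\!\!\int_{\mathbb S}\big(|Du|^2+|D\Phi|^2\big)^{n/2}.
$$

A continuous map $h\in\mathscr W^{1,n}(\mathbb A,\overline{\mathbb A^*})$ is *admissible* if $|h|$ has traces $r_*$ at $t=0$ and $R_*$ at $t=L$, and $\Phi(t,\cdot)$ has degree one. Up to a conformal automorphism of $\mathbb A$, this covers all homeomorphisms of finite energy and their weak limits.

We call a map *the minimizer* if it has the least energy among admissible maps and is unique up to rotations. We call it *not minimal* if some homeomorphism has smaller energy.

### 1.2. Conformally expanding pair

We assume $R_*/r_*>R/r$, since the other pairs are completely treated in [IO]. There is then a unique increasing radial $n$-harmonic homeomorphism $h^\circ=H(t)\omega$ of $\mathbb A$ onto $\mathbb A^*$. Its elasticity $\eta=H'/H$ is decreasing and exceeds $1$. Set
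$$
G(\eta)=(\eta^2+m)^{\frac{n-2}2}(\eta^2-1),\qquad \alpha_c=\sqrt{\frac{n-1}{n-3}},
$$
and define $\alpha_n\in(1,\alpha_c)$ by $G(\alpha_n)=\alpha_n^n$.

Theorem 1.10 of [IO] says that $h^\circ$ is minimal if $\eta(0)\le\alpha_n$. In [IO, Chapter 14] it is shown not to be minimal for annuli on which $\eta>\alpha_c$ throughout. The gap is wide, because
$$\alpha_n^2-1\le 3(n-2)^{-(n-2)/2},\qquad\text{while}\qquad \alpha_c^2-1=\frac2{n-3}.$$
Kalaj [K] extended these results to radial metrics on the target, with the same two constants, and recorded the precise bound as an open problem. I know of no later improvement. The higher-dimensional Nitsche conjecture proved in [DLLM] concerns the linear Laplace equation and is a different question.

### 1.3. The optimal constant

**Theorem 1.1.** *Let $\alpha_n^\sharp$ be the supremum of the numbers $\alpha$ such that $h^\circ$ is the minimizer of $\mathscr E$ whenever $\eta(0)\le\alpha$. Then*
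$$\alpha_n<\alpha_n^\sharp\le\alpha_c\qquad\text{for every }n\ge4 .$$
*Moreover, $\eta(0)\le\alpha_c$ implies that $h^\circ$ is the minimizer in each of the following cases:*

1. *$n\ge4$ and $L\le 1/(6\sqrt n)$;*
2. *$n\ge n_0$, an absolute constant, and $L$ is arbitrary.*

*In particular, $\alpha_n^\sharp=\alpha_c$ for $n\ge n_0$.*

### 1.4. Thin annuli

The exact bound is not a condition on $\eta(0)$ alone. It involves the integral
$$
\mathcal I=\int_0^L HH''\,dt=\int_0^L\frac{(n-1)-(n-3)\eta^2}{1+\eta^2}\,H^2\,dt .
$$

**Theorem 1.2.** *For any expanding pair with $\mathcal I<0$, the map $h^\circ$ is not minimal. For each $n\ge4$ there is $\epsilon_n>0$ such that, for $L\le\epsilon_n$, the map $h^\circ$ is the minimizer of $\mathscr E$ if and only if $\mathcal I\ge0$.*

### 1.5. Wide annuli

One would hope that $\mathcal I\ge0$ characterizes minimality for all annuli. This is false.

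**Theorem 1.3.** *Let $\rho_n$ be the infimum of the numbers $\rho$ such that, whenever $R/r\ge\rho$, the map $h^\circ$ is the minimizer of $\mathscr E$ for every expanding target. Then $\rho_n<\infty$ for all $n\ge4$, and*
$$\lim_{n\to\infty}\frac{\rho_n}{\sqrt n\,\log n}=\frac12 .$$
*If $0<c<\frac12$, $n$ is large and $R/r=c\sqrt n\log n$, then $\mathcal I>0$ for every expanding target, yet $h^\circ$ is not minimal when $r_*/R_*$ is small enough.*

### 1.6. The energy $\mathscr F_h$

Let $\alpha=L^{-1}\log(R_*/r_*)>1$. The power stretching $r_*e^{\alpha t}\omega$ has $\mathscr F$-energy $L(\alpha^2+m)^{n/2}$. By [IO, Theorem 1.15 and Chapter 14] it is minimal for $\alpha<\alpha_n$ and not minimal for $\alpha>\alpha_c$.

**Theorem 1.4.**

*(a) If $L\le1/(6\sqrt n)$, the power stretching is the minimizer of $\mathscr F$ if and only if $\alpha\le\alpha_c$.*

*(b) There is $\alpha_n'>\alpha_n$ such that it is the minimizer for all $L$ whenever $\alpha\le\alpha_n'$.*

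*(c) If $n\ge12$, there is $\alpha<\alpha_c$ for which it is not minimal once $L$ is large.*

### 1.7. The method and what remains open

The free Lagrangian estimates of [IO] are pointwise, and they end at $\alpha_n$. We add a nonlocal step. The outer boundary values are balanced by a Möbius transformation, as in Hersch's eigenvalue bound [H]. Hölder's inequality then reduces the energy to a weighted quadratic form, with a weight adapted to that transformation. The link between such weighted eigenvalue problems and harmonic maps into spheres is developed by Karpukhin and Stern [KS]. Spherical homotheties as competitors come from [IO].

Two questions are not settled here: whether $\alpha_n^\sharp=\alpha_c$ for $4\le n<n_0$, and the exact bound for annuli of intermediate width. The constants $n_0$, $\epsilon_n$ and $\alpha_n'$ are not computed.

## 2. Radial $n$-harmonics

Put $X=H'$ and $W=|Dh^\circ|^{n-2}=(X^2+mH^2)^{(n-2)/2}$. The $n$-harmonic equation and its first integral are
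$$
(WX)'=mWH,\qquad W(X^2-H^2)=H^nG(\eta)=q, \tag{2.1}
$$
with a constant $q>0$. Differentiating, we obtain
$$
\eta'=-\frac{(\eta^2-1)(\eta^2+m)}{\eta^2+1},\qquad X'=H\,\frac{m-(m-2)\eta^2}{\eta^2+1},\qquad \frac{W'}W=\frac{2(n-2)\eta}{\eta^2+1}. \tag{2.2}
$$
Consequently
$$
(W\eta)'=W(m-\eta^2),\qquad \frac{HW'}{W}=(m-2)X+\frac{XX'}H,\qquad \mathscr E_{h^\circ}=\big[WXH\big]_0^L. \tag{2.3}
$$

We continue $H$ to the maximal interval on which it is positive. There $\eta$ decreases from $\infty$ to $1$. Define $t_*$ by $\eta(t_*)^2=m$, and put
$$\lambda=W(t_*)^{1/(n-2)},\qquad K=n^{(n-2)/2}.$$

**Lemma 2.1.** *Let $R=R_*=1$, so that $r=e^{-L}$.*

*(i) $mq=\frac{n-2}2\lambda^n$ and $\mathscr E_{h^\circ}\le K(1-r_*^n)+q$.*

*(ii) The part of the maximal interval that precedes $t_*$ has length at most $\pi/(2\sqrt m)<1$. Everywhere $W\ge\lambda^{n-2}/3$ and $W\eta\ge\lambda^{n-2}$. For $t\ge t_*$ we have $W'\ge W$.*

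*(iii) For $t\ge1$ we have $\eta(t)-1\le e^{-n(t-2)}$. If $L\ge1$, then*
$$\sqrt n\,re^{t_*}\le\lambda\le(\eta(L)^2+m)^{1/2}e^{\pi/\sqrt m}\,r .$$

*Proof.* (i) The first identity is (2.1) at $t_*$. Convexity of $z\mapsto(z+m)^{(n-2)/2}$ gives
$$
K+\frac{G(\eta)}{\eta+1}\le\eta(\eta^2+m)^{\frac{n-2}2}\le K+G(\eta). \tag{2.4}
$$
The middle term is $WXH/H^n$, so the energy bound follows from (2.3).

(ii) By (2.2), the length is at most $\frac{m+1}{m-1}\int_{\sqrt m}^\infty\frac{d\eta}{\eta^2+m}\le\frac{\pi}{2\sqrt m}$. Next, $W^{n/(n-2)}\ge q\ge\lambda^n/3$. By (2.3), $W\eta$ is smallest at $t_*$. The last claim follows from (2.2).

(iii) For $t\ge1>t_*$, we have $K(\eta^2-1)\le G(\eta)\le G(\sqrt m)e^{-n(t-1)}$, and $G(\sqrt m)\le Ke^n$. For the bounds on $\lambda$, integrate
$$\frac{W'}{(n-2)W}=1-\frac{(\eta-1)^2}{\eta^2+1}$$
over $[t_*,L]$. The last term contributes at most $\int_0^\infty d\eta/(\eta^2+m)=\pi/(2\sqrt m)$, and $t_*\le\pi/(2\sqrt m)$. ∎

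## 3. Extremal deformations of the sphere

### 3.1. Balancing

Given a unit vector $e$, write $\theta_1=e\cdot\theta$ and $e^\top=e-\theta_1\theta$. Let $M_\beta$ be the flow of $-e^\top$ on $\mathbb S$. It consists of Möbius transformations, which extend to the unit ball. If $\theta=M_\beta(\omega)$, the conformal factor is
$$
N=\cosh\beta+\theta_1\sinh\beta=(\cosh\beta-\omega_1\sinh\beta)^{-1}.
$$
Thus $d\theta=N^md\omega$ and $|\nabla_\omega f|=N|\nabla_\theta f|$.

**Lemma 3.1.** *For every admissible $h$ there are $e$ and $\beta\ge0$ such that $\int_{\mathbb S}h(L,M_\beta^{-1}\theta)\,d\theta=0$.*

*Proof.* Let $f:\mathbb S\to\mathbb R^n\setminus\{0\}$ be continuous and of nonzero degree. As $\beta\to\infty$, the mean of $f\circ M_\beta^{-1}$ tends to $f(e)$, uniformly in $e$. By degree theory the mean therefore vanishes for some $\beta e\in\mathbb R^n$. Apply this to $h(t_k,\cdot)$ with $t_k\uparrow L$. It suffices to show that the resulting $\beta_k$ are bounded, because $h(t_k,\cdot)\to h(L,\cdot)$ in $L^2$.

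Take $R=1$, extend $h$ to a $\mathscr W^{1,n}$ map of the ball, and let $h_k(x)=h(e^{t_k-L}M_{\beta_k}^{-1}x)$. These maps have bounded energy and zero boundary mean. If $\beta_k\to\infty$ along a subsequence, their energy tends to zero on compact subsets of the ball. Then $h_k\to0$ weakly in $\mathscr W^{1,n}$, and the traces tend to zero in $L^2$. This contradicts $|h_k|\ge r_*$ on the boundary. ∎

We call $\beta$ a *balancing parameter* of $h$.

### 3.2. A sharp inequality

Put $\varphi_s(\beta)=\int N^s\,d\omega=\int N^{-s}d\theta$, so that $\varphi_s=\varphi_{m-s}$. The function $N^m$ is the Poisson kernel of hyperbolic $n$-space, and hence
$$
\Delta\varphi_s=-s(m-s)\varphi_s,\qquad \Delta=\partial_\beta^2+m\coth\beta\,\partial_\beta . \tag{3.1}
$$
Let $p=2/(n-2)$, and define
$$
U=\frac{\alpha_c^2\varphi_2+m}{\alpha_c^2+m}=\frac{\varphi_2+m-2}{m-1},\qquad \Theta=U^{n/2}\varphi_p^{-1/p}.
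$$

**Lemma 3.2.** *$\Theta$ is strictly increasing on $[0,\infty)$, and $\Theta=1+c\beta^4+O(\beta^6)$ with $c>0$.*

*Proof.* Put $Z=U^{n/(n-2)}$ and $\mu=2(m-2)/(m-1)$. Then $\Delta U=-\mu\varphi_2$ and $p(m-p)=\mu n/(n-2)$. Hence
$$
\Delta Z+p(m-p)Z=\frac{nZ}{n-2}\left[\mu\,\frac{U-\varphi_2}U+p\Big(\frac{U'}U\Big)^2\right].
$$
For $\beta>0$, Jensen's inequality gives $\varphi_2<1$, so $U>\varphi_2$. The right side is therefore positive, and by (3.1) it has exact order $\beta^2$ at the origin. After multiplication by $\varphi_p\sinh^m\beta$, it is the derivative of $\varphi_p^2\sinh^m\beta\,(Z/\varphi_p)'$. Since $\Theta=(Z/\varphi_p)^{1/p}$ is even, both claims follow. ∎

The mean of $(N^{m-2})^{n/(n-2)}=N^{m-p}$ is $\varphi_p$. So for $g\ge0$, Hölder's inequality reads
$$
\int g^{n/2}d\omega\ge\varphi_p^{-1/p}\Big(\int N^{m-2}g\,d\omega\Big)^{n/2}. \tag{3.2}
$$

**Proposition 3.3.** *If $\Phi\in\mathscr W^{1,n}(\mathbb S,\mathbb S)$ has degree one, then*
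$$\int_{\mathbb S}(\alpha_c^2+|\nabla\Phi|^2)^{n/2}\ge(\alpha_c^2+m)^{n/2},$$
*with equality only for rotations.*

*Proof.* Balance $\Phi$. Poincaré's inequality gives
$$\int N^{m-2}|\nabla_\omega\Phi|^2d\omega=\int|\nabla_\theta\Phi|^2d\theta\ge m .$$
By (3.2), the integral in question is at least $\Theta(\beta)(\alpha_c^2+m)^{n/2}$. Equality forces $\beta=0$ and $\Phi$ linear. ∎

## 4. A comparison of energies

**Lemma 4.1.** *For $x,y\ge0$, the expression*
$$
\Psi_\eta(x,y)=\frac{(\eta^2x^2+my^2)^{n/2}}{G(\eta)}-\frac{n\,xy^m}{\eta^2-1}
$$
*is nonincreasing in $\eta\in(1,\alpha_c]$.*

*Proof.* By homogeneity and continuity we may take $x=1$ and $y>0$. Put $z=\eta^2$, $a=(z+m)/m$ and $k=(z+1)/2$, and write $y^2=1+a\sigma$. The condition $\eta\le\alpha_c$ means $k\le a$. Differentiation gives
$$
\frac{(z-1)^2}n\,\partial_z\Psi=(1+a\sigma)^{m/2}-(1+\sigma)^{(m-1)/2}(1+k\sigma).
$$
For $\sigma>-1/a$, the logarithmic derivative of the ratio of the second term to the first has the sign of
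$$
P(\sigma)=(m-1)(1+k\sigma)(1+a\sigma)+2k(1+\sigma)(1+a\sigma)-ma(1+\sigma)(1+k\sigma).
$$
This quadratic has leading coefficient $ka>0$, vanishes at $0$, and satisfies $P(-1/a)\le0$. So it has the sign of $\sigma$ for $\sigma>-1/a$. The ratio is thus smallest at $\sigma=0$, where it equals $1$. ∎

**Proposition 4.2.** *Fix $L$ and $1<\alpha\le\alpha_c$. Suppose the power stretching with exponent $\alpha$ is the minimizer of $\mathscr F$. Then the same holds for every exponent in $(1,\alpha]$, and $h^\circ$ is the minimizer of $\mathscr E$ whenever $\eta(0)\le\alpha$.*

*Proof.* Write an admissible map as $h=H(\tau)\Phi$. Put $x=|D\tau|$ and $y=|D\Phi|/\sqrt m$. By (2.1) and Lemma 4.1,
$$
\frac{|Dh|^n}q=\frac{(\eta(\tau)^2x^2+my^2)^{n/2}}{G(\eta(\tau))}\ge\frac{(\alpha^2x^2+my^2)^{n/2}}{G(\alpha)}+k(\tau)\,xy^m,
$$
where
$$k=\frac n{\eta^2-1}-\frac n{\alpha^2-1}\ge0 .$$
Equality holds for $h^\circ$.

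The first term on the right is $G(\alpha)^{-1}$ times the $\mathscr F$-integrand of $e^{\alpha\tau}\Phi$. Its integral is least exactly when $\tau=t$ and $\Phi$ is a rotation. By Hadamard's inequality, the second term dominates the free Lagrangian $k(\tau)\det(D\tau,D\Phi)$, whose integral is $\int_0^Lk$. Indeed, the form $\Phi^*d\theta$ is weakly closed with integral $1$ over almost every sphere, and $\int_0^\tau k-\frac tL\int_0^Lk$ has zero traces.

The same proof with constant $\eta$ gives the assertion about $\mathscr F$. ∎

## 5. Proof of Theorem 1.4

### 5.1. Thin annuli

**Lemma 5.1.** *Let $h$ have balancing parameter $\beta$, and let $\alpha=L^{-1}\log(R_*/r_*)$. Then at least one of the following holds:*
$$
\mathscr F_h\ge L\,\Theta(\beta)\big(\min(\alpha,\alpha_c)^2+m\big)^{n/2},\qquad 
\mathscr F_h\ge\frac{\pi}{16\sqrt n}(\alpha_c^2+m)^{n/2}.
$$

*Proof.* Let $v(t)=\int\Phi\,d\theta$, so that $v(L)=0$. Put
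$$\nu=\int N^2d\theta\le\Big(1+\frac1n\Big)\cosh^2\beta,\qquad T_\beta=\frac{\pi}{2\sqrt{m\nu}} .$$
We have
$$|v'|^2\le\nu\int N^{-2}|\Phi_t|^2d\theta,\qquad \int|\nabla_\theta\Phi|^2d\theta\ge m(1-|v|^2).$$
For $T=\min(L,T_\beta)$, Wirtinger's inequality therefore gives
$$
\int_{L-T}^L\int N^{m-2}|D\Phi|^2d\omega\,dt\ge mT+\int_{L-T}^L\Big(\frac{|v'|^2}\nu-m|v|^2\Big)dt\ge mT. \tag{5.1}
$$

Suppose first that $T=L$. Since $\int_0^Lu_t^2\,dt\ge\alpha^2L$ on almost every ray, (3.2) and Jensen's inequality give
$$\mathscr F_h\ge L(\alpha^2\varphi_2+m)^{n/2}\varphi_p^{-1/p}.$$
As $\varphi_2\le1$, the first alternative follows.

If $T<L$, then (5.1) and (3.2) give $\mathscr F_h\ge T_\beta m^{n/2}\varphi_p^{-1/p}$. Since $p\le1$,
$$
\varphi_p^{1/p}\le\varphi_1\le\frac1{\cosh\beta}\int\frac{d\theta}{1+\theta_1}=\frac{n-2}{(n-3)\cosh\beta}.
$$
The second inequality holds because $\int(1+\sigma\theta_1)^{-1}d\theta$ is even and convex in $\sigma$. Now $m=\frac{n-3}{n-2}(\alpha_c^2+m)$ and $\big(\frac{n-3}{n-2}\big)^{(n+2)/2}\ge\frac18$. This yields the second alternative. ∎

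Let $L\le1/(6\sqrt n)$ and $\alpha\le\alpha_c$. Since $\pi/16>1/6$, the lemma shows that the power stretching has the least energy. Equality forces $\beta=0$ and $u_t=\alpha$. As $L<T_0$, equality in (5.1) then forces $v=0$, $\Phi_t=0$ and $\Phi$ linear. Together with the result of [IO] for $\alpha>\alpha_c$, this proves (a).

### 5.2. Passing $\alpha_n$ for all annuli

Let $A$ be the matrix of $(Du,D\Phi)$ in oriented orthonormal frames, and let $B$ be its $m\times m$ block $\nabla\Phi$. Put
$$x=|Du|,\qquad y=\frac{|D\Phi|}{\sqrt m},\qquad \kappa=\frac{G(\alpha)}{\alpha^n},\qquad b=\frac n\alpha(\alpha^2+m)^{\frac{n-2}2}.$$
Consider the excess in the estimate of [IO],
$$
e_\alpha(A)=\big[|A|^n-\kappa x^n-bxy^m\big]+\kappa\big[x^n-n\alpha^{n-1}u_t+(n-1)\alpha^n\big]+b\big[xy^m-\det A\big].
$$
Its integral is $\mathscr F_h-L(\alpha^2+m)^{n/2}$. The last two brackets are nonnegative. For $y=1$, the first has a double zero at $x=\alpha$, and its second derivative is
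$$nm\big[(x^2+m)^{(n-4)/2}(x^2+1)-\kappa x^{n-2}\big].$$
This is positive when $\alpha=\alpha_n$, that is, when $\kappa=1$. Hence $e_{\alpha_n}\ge0$. Its zeros are the matrix $\mathrm{diag}(\alpha_n,0)$ and the set $Z_{\alpha_n}$, where
$$Z_\alpha=\{\mathrm{diag}(\alpha,O):O\in SO(m)\}.$$

Two estimates hold uniformly for $\alpha$ near $\alpha_n$.

* In a fixed neighbourhood of $Z_{\alpha_n}$ we have $e_\alpha\ge c\,\mathrm{dist}^2(A,Z_\alpha)$. The three brackets control, respectively, $(x-\alpha y)^2$, $|Du-\alpha\,dt|^2$, and the squared distance of $D\Phi$ from the positive conformal maps of $(Du)^\perp$ extended by zero.
* For large $|A|$ we have $e_\alpha\ge c|A|^n$. Indeed, $|A|^n\ge n^{n/2}\det A$, and the first bracket at $x=y=1$ shows that $b\le n^{n/2}-1$ when $\alpha=\alpha_n$.

Now put
$$
\chi(B)=(\alpha_c^2+|B|^2)^{n/2}-n(\alpha_c^2+m)^{\frac{n-2}2}\det B-G(\alpha_c).
$$
It vanishes with its gradient on $SO(m)$. Also $\chi(0)=\alpha_c^n-G(\alpha_c)<0$, because $G(\alpha)/\alpha^n$ increases on $[1,\alpha_c]$.

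For a small fixed $\delta>0$, it follows that $e_{\alpha_n}-\delta\chi>0$ off $Z_{\alpha_n}$. By compactness and the two uniform estimates, $e_\alpha-\delta\chi>0$ off $Z_\alpha$ for all $\alpha$ near $\alpha_n$, and it vanishes on $Z_\alpha$.

By Proposition 3.3, $\int\chi(\nabla\Phi)\ge0$ on almost every sphere. Hence $\iint e_\alpha\ge0$. Equality requires $A\in Z_\alpha$ almost everywhere, so that $u_t=\alpha$, $\Phi_t=0$, and $\Phi$ is a rotation by Proposition 3.3. Proposition 4.2 covers the smaller exponents. This proves (b).

### 5.3. Long annuli in dimensions $n\ge12$

Let $P(N)=(\alpha^2+mN^2)^{n/2}$ and $f(\alpha,\beta)=\int P(N)\,d\omega$. As in (3.1), $\Delta$ acts under the integral as $\mathcal D=\partial^2-m\partial$, where $\partial=N\,d/dN$. With $z=mN^2/(\alpha^2+mN^2)$,
$$\mathcal DP=nz\big[(m-1)z-(m-2)\big]P.$$
At $N=1$ and $\alpha=\alpha_c$ we have $z=\frac{m-2}{m-1}$, and
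$$
\mathcal DP=0,\qquad \alpha\partial_\alpha\mathcal DP=-2nz^2P,\qquad \mathcal D^2P=2nz^2\,\frac{m^2-3m+6}{m-1}\,P .
$$
Take $\alpha'=\alpha_c(1+y\beta^2)$. Taylor's formula gives
$$
\frac{f(\alpha',\beta)-f(\alpha_c,0)-f_\alpha(\alpha_c,0)(\alpha'-\alpha_c)}{f(\alpha_c,0)}
=\left[\frac{ny^2}{m-1}-z^2y+\frac{z^2(m^2-3m+6)}{4(m-1)(n+2)}\right]\beta^4+O(\beta^6).
$$
The bracket takes negative values exactly when $m^2-11m+6>0$, that is, for $n\ge12$.

Some value $f(\alpha',\beta)$ thus lies strictly below the tangent line to $f(\cdot,0)$ at $\alpha_c$. The same is true of the tangent line at some $\alpha<\alpha_c$. For small $\mu>0$, define $\alpha''$ by $\mu\alpha'+(1-\mu)\alpha''=\alpha$. Then
$$\mu f(\alpha',\beta)+(1-\mu)f(\alpha'',0)<f(\alpha,0).$$
Use $u_t=\alpha'$ and $\Phi=M_\beta$ on an interval of length $\mu L$, and $u_t=\alpha''$ and $\Phi=\mathrm{id}$ on the rest. Let $\beta$ pass to zero over an interval of length one. This homeomorphism saves energy proportional to $L$, at a bounded cost. This proves (c). ∎

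By Proposition 4.2, we have also proved case 1 of Theorem 1.1 and the inequality $\alpha_n^\sharp>\alpha_n$.

## 6. Proof of Theorem 1.2

### 6.1. Two Jacobi fields

Consider the maps $k=c(t)e+H(t)\theta$, where $\theta=M_{\beta(t)}(\omega)$. They satisfy
$$
k_t=(X+c'\theta_1)\theta+\zeta e^\top,\qquad \zeta=c'-H\beta'. \tag{6.1}
$$
Call $(c,\beta)$ a *Jacobi pair* if the map associated with $(\epsilon c,\epsilon\beta)$ solves the $n$-harmonic equation up to $O(\epsilon^2)$. Such pairs form a linear space.

The first pair is
$$c=\int_0^tHX',\qquad\beta=X,\qquad\text{with }\zeta=0 .$$
To verify this, observe that to first order the normal and tangential stretches are $X$ and $H$ evaluated at $t+\epsilon H\theta_1$. Up to $O(\epsilon^2)$ we therefore have
$$
|Dk|^{n-2}=W+\epsilon HW'\theta_1,\qquad |Dk|^{n-2}k_t=(WX+\epsilon mWH^2\theta_1)\theta, \tag{6.2}
$$
and
$$\theta_t=-\epsilon X'e^\top,\qquad \Delta_\omega\theta=-m(1+2\epsilon X\theta_1)\theta-(m-2)\epsilon Xe^\top .$$
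The first-order normal part of the equation is $(mWH^2)'-mH^2W'-2mWHX=0$. The tangential part is $H^2W'-(m-2)WHX-WXX'=0$, which is (2.3).

The second pair is the derivative of $h^\circ$ along the conformal vector field $\omega_1\sinh t\,\partial_t-\cosh t\,e^\top$:
$$c=X\sinh t,\qquad\beta=\eta\sinh t+\cosh t,\qquad\text{with }WH\zeta=q\sinh t .$$

### 6.2. The condition is necessary

Let $\mathcal I<0$. Take $X(L)\sinh L$ times the first pair minus $\mathcal I$ times the second. This pair satisfies
$$c(0)=c(L)=\zeta(0)=0,\qquad \beta(L)>0,\qquad (WH\zeta)(L)=-\mathcal Iq\sinh L .$$
For small $\epsilon$ the associated maps $k_\epsilon$ are diffeomorphisms of $\mathbb A$ onto $\mathbb A^*$. Integration by parts and (6.1) give
$$
\frac d{d\epsilon}\mathscr E_{k_\epsilon}=-m\epsilon\big[WH\zeta\beta\big]_0^L+O(\epsilon^2)=m\epsilon\,\mathcal Iq\beta(L)\sinh L+O(\epsilon^2).
$$
Thus $h^\circ$ is not minimal. Whenever $\eta(0)>\alpha_c$ is fixed and $L$ is small, we have $\mathcal I<0$. So this also proves $\alpha_n^\sharp\le\alpha_c$.

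### 6.3. The condition is sufficient for thin annuli

Here constants may depend on $n$, and $\langle\cdot\rangle$ denotes the mean over $(0,L)\times\mathbb S$ with respect to $dt\,d\theta$. Normalize $r_*=1$, and put $\alpha=\eta(0)$ and $\iota=\mathcal I/L\ge0$.

By case 1 of Theorem 1.1 we may assume $\alpha>\alpha_c$. Then $\eta(L)\le\alpha_c$, and (2.2) gives $\alpha-\alpha_c=O(L)$ and $\iota=O(L)$.

Let $\mathscr E_h\le\mathscr E_{h^\circ}$, and let $\beta$ be a balancing parameter of $h$. Since $\mathscr F_h\le\mathscr E_h=O(L)$, the first alternative of Lemma 5.1 holds, and $\Theta(\beta)\le1+CL$. By Lemma 3.2, $\beta=O(L^{1/4})$. From now on $\theta=M_\beta(\omega)$, and $N$ refers to this fixed $\beta$.

**Step 1. A comparison map and a weight.** With $\epsilon=\beta/X(L)$, define
$$
k=\epsilon\Big(\int_0^tHX'-\iota t\Big)e+H\,M_{\epsilon X(t)}(\omega),\qquad
\Omega=W\Big[1+\epsilon\Big(\frac{HW'}W-(m-2)X(L)\Big)\theta_1\Big].
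$$
Then $|k|=|h|$ at both ends, $k(L,\cdot)=H(L)\theta$, and $\zeta=-\epsilon\iota$. To first order in $\epsilon$, the weight $w=N^{m-2}\Omega$ equals $W+\epsilon HW'\theta_1$. Put
$$
\mathcal Q(f,g)=\big\langle\Omega(N^{-2}f_t\cdot g_t+\nabla_\theta f\cdot\nabla_\theta g)\big\rangle,\qquad
\mathcal R(f)=\mathcal Q(f,f)^{n/2}\big\langle w^{\frac n{n-2}}N^{-m}\big\rangle^{-\frac{n-2}2}.
$$
Hölder's inequality gives $\mathscr E_h/L\ge\mathcal R(h)$. We claim that
$$
\mathcal R(k)\ge\mathscr E_{h^\circ}/L+c\,\iota\beta^2+c\beta^4. \tag{6.3}
$$

The number $\mathcal R(k)$ is even in $\beta$. It is a smooth function of $(L,\alpha,\beta)$ near $(0,\alpha_c,0)$, as the substitution $t=Ls$ shows. At $\beta=0$ it equals $\mathscr E_{h^\circ}/L$. At $L=0$, $\alpha=\alpha_c$ it equals $(\alpha_c^2+m)^{n/2}\Theta(\beta)$. So by Lemma 3.2 its $\beta^4$ coefficient is bounded below by a positive constant.

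It remains to find the $\beta^2$ coefficient. For the first Jacobi pair, (6.2) and $d\omega=(1-m\epsilon X\theta_1+\dots)\,d\theta$ give, on every sphere,
$$
\int|Dk|^{n-2}k_t\cdot e\,d\omega=-\frac{mq}n\,\epsilon+O(\epsilon^2).
$$
Integration by parts shows that the energy of that family is $\mathscr E_{h^\circ}-\frac12mq\mathcal I\epsilon^2$ to second order. Adding $-\epsilon\iota te$ changes it, to second order, by $(mq\mathcal I+O(L\iota^2))\epsilon^2$.

Finally, $w-|Dk|^{n-2}=O(\iota\beta+\beta^2)$, and the loss in Hölder's inequality for $k$ is quadratic in this difference. The $\beta^2$ coefficient of $\mathcal R(k)$ is therefore
$$\frac{mq\,\iota}{2X(L)^2}+O(\iota^2).$$
This proves (6.3).

**Step 2. The residual.** Write
$$
\mathcal Lk=\partial_t(\Omega N^{-2}k_t)+\mathrm{div}_\theta(\Omega\nabla_\theta k)=-\varrho\,k+Y,\qquad Y\perp k .
$$
By §6.1, $\mathcal Lk=-\epsilon\iota W'e+O(\beta^2)$, and this may be differentiated in $t$. Hence $\varrho$, $\varrho_t$ and $Y$ are $O(\iota\beta+\beta^2)$.

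The part $Y$ is smaller still. At $t=L=0$ and $\alpha=\alpha_c$ we have $X'=\iota=0$ and $k=\theta$, and $\Omega$ is constant on $\mathbb S$ by (2.3). By (6.1), $Y$ then vanishes for all $\beta$. Therefore $\partial_\beta^2Y=O(L)$, and
$$Y=O(\delta),\qquad \delta:=\iota\beta+L\beta^2 .$$

Define
$$
\sigma=\Omega N^{-2}\frac{k_t\cdot k}{|k|^2}+t\varrho(L,\theta),\qquad 
\mathcal B(f,g)=\mathcal Q(f,g)-\big\langle\partial_t(\sigma f\cdot g)\big\rangle,
$$
and let $\|f\|_*^2=\langle|f|^2+|f_t|^2+|\nabla_\theta f|^2\rangle$. For scalar $f$, integration by parts and (6.1) give
$$
\mathcal B(k_j,f)=\langle\varrho k_jf\rangle-\int(\varrho k_jf)(L,\theta)\,d\theta-\langle Y_jf\rangle-\epsilon\iota\big\langle\partial_t(\Omega N^{-2}e^\top_jf)\big\rangle .
$$
Here $e^\top$ is evaluated at $M_{\epsilon X(t)}(\omega)$. The first two terms together are at most $L\langle|\partial_t(\varrho k_jf)|\rangle$ in modulus. Thus
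$$
|\mathcal B(k_j,f)|\le C\delta\|f\|_*. \tag{6.4}
$$

**Step 3. Coercivity.** Since $h$ is balanced, we may write $h=Ak+g$, where $A$ is a constant matrix, $|A|\le\sqrt n$, and $g(L,\cdot)$ is orthogonal to the affine functions of $\theta$. By (2.3),
$$
\mathcal B(g,g)=\big\langle W(|g_t-\eta g|^2+|\nabla g|^2-m|g|^2)\big\rangle+O(\beta)\|g\|_*^2 .
$$
The affine part of $g$ vanishes at $t=L$, so its mean square is at most $L^2\|g\|_*^2$. On the remaining part the spherical Laplacian is at least $2n>m$. Hence $\mathcal B(g,g)\ge c\|g\|_*^2$ for small $L$.

From $|h(L,\cdot)|=H(L)$ we get $\big\||A\theta|-1\big\|_{L^2}\le C\|g\|_*$, and so $|A^TA-I|\le C\|g\|_*$. As $|h|=|k|$ at both ends, (6.4) yields
$$
\begin{aligned}
\mathcal Q(h,h)-\mathcal Q(k,k)&=\sum_{i,j}(A^TA-I)_{ij}\mathcal B(k_i,k_j)+2\mathcal B(Ak,g)+\mathcal B(g,g)\\
&\ge c\|g\|_*^2-C\delta^2 .
\end{aligned}
$$
Combining this with (6.3), we obtain
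$$
0\ge(\mathscr E_h-\mathscr E_{h^\circ})/L\ge c\,\iota\beta^2+c\beta^4-C(\iota\beta+L\beta^2)^2 .
$$
For small $L$ this forces $\beta=0$. Then $\delta=0$, so $g=0$ and $A$ is orthogonal. Thus $h$ is a rotation of $h^\circ$. ∎

## 7. Some estimates on eccentric annuli

Normalize $R=R_*=1$, so that $r_*<r=e^{-L}$. In Chapters 7 and 8, constants $C$ are absolute.

Compose $h$ with its balancing Möbius transformation. We obtain a map $f$ with the same energy and with mean zero on the unit sphere. It is defined in the unit ball minus a ball $B(ae,\rho_0)$, where $e$ is a unit vector and, for some $s\in[0,1)$,
$$
a=\frac{s(1-r^2)}{1-s^2r^2},\qquad \rho_0=re^{-\ell},\qquad e^{-\ell}=1-as .
$$
Since $a\le s\le a/(1-r^2)$, we have
$$
a^2\le\ell\le\log\frac1{1-a},\qquad \ell\le\frac{a^2(1+\ell)}{1-r^2}. \tag{7.1}
$$

### 7.1. Moving spheres

Choose $t_1\in[-\ell,L)$ and put $\rho_1=e^{t_1-L}$, subject to $a<1-\rho_1$. Foliate the domain by the spheres
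$$x=z(t)e+e^{t-L}\theta,\qquad -\ell\le t\le L,\qquad z(-\ell)=a,\quad z'=be^{t-L}.$$
Here $b=0$ for $t<t_1$, and $b=-a/(1-\rho_1)$ for $t>t_1$.

Put $\Lambda=1+b\theta_1$, and let $f_\nu$ be $e^{t-L}$ times the normal derivative of $f$. Then
$$
f_t=\Lambda f_\nu+b\nabla_{e^\top}f,\qquad \mathscr E_h=\iint\Lambda\,(|f_\nu|^2+|\nabla f|^2)^{n/2}d\theta\,dt .
$$
Write $f=v+g$, with $v(t)=\int f\,d\theta$. Let $\hat g$ be the part of $g$ in spherical harmonics of degree at least two, and let $\|\cdot\|$ be the norm of $L^2(\mathbb S)$.

**Lemma 7.1.** *For $|b|\le1$,*
$$Q_b(g):=\int\Lambda|\nabla g|^2-(m+nb\theta_1)|g|^2\ \ge\ (1-|b|)(n+1)\|\hat g\|^2 .$$

*Proof.* Expand $g=\sum_{j\ge1}g_j$, with eigenvalues $\mu_j=j(j+m-1)$. Put $d_j=\mu_j-m=(j-1)(j+m)$. We have
$$\int\theta_1\nabla g_j\cdot\nabla g_l=\tfrac12(\mu_j+\mu_l-m)\int\theta_1g_j\cdot g_l,$$
and this vanishes unless $|j-l|=1$. Thus
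$$
Q_b(g)=\sum d_j\|g_j\|^2+2b\sum(j-1)(j+n)\int\theta_1g_j\cdot g_{j+1}.
$$
Now $(j-1)(j+n)\le\sqrt{d_jd_{j+1}}$. With a suitable choice of signs, the last term is at most
$$|b|\int\theta_1\Big|\sum\pm\sqrt{d_j}\,g_j\Big|^2\le|b|\sum d_j\|g_j\|^2$$
in modulus. Since $d_1=0$ and $d_2=n+1$, the lemma follows. ∎

Let $w(t)>0$ and $y(t)$ satisfy $(wy)'=w(m-y^2)$, and put $\xi=f_\nu-yg$. From
$$(\|g\|^2)'=2\int\Lambda g\cdot f_\nu+mb\int\theta_1|g|^2$$
we obtain the identity
$$
w\!\int\!\Lambda(|f_\nu|^2+|\nabla f|^2)=\big(wy\|g\|^2\big)'+w\Big[\int\!\Lambda|\xi|^2+Q_b(g)-b(y-1)(y+n)\!\int\!\theta_1|g|^2\Big]. \tag{7.2}
$$
The boundary values are $\|g(L)\|^2=1$ and $\|g(-\ell)\|^2=r_*^2-|v(-\ell)|^2$. We combine (7.2) with the elementary inequality
$$
\sigma^{n/2}\ge\tfrac n2w\sigma-\tfrac{n-2}2w^{\frac n{n-2}}+\big(\sigma-w^{\frac2{n-2}}\big)_+^{n/2},\qquad\sigma\ge0, \tag{7.3}
$$
which holds because $n/2\ge2$.

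### 7.2. The Euclidean weight

Take $t_1=-\ell$, $y=1$ and $w=(\sqrt n\,e^{t-L})^{n-2}$. Then (7.2) and (7.3) give
$$
\mathscr E_h\ge K\Big(1-\tfrac n2\rho_0^{n-2}r_*^2+\tfrac{n-2}2\rho_0^n\Big)+\mathcal C\ \ge\ K(1-r_*^n)+\mathcal C, \tag{7.4}
$$
where
$$\mathcal C=\omega_{n-1}^{-1}\int(|D_xf|^2-n)_+^{n/2}dx .$$

**Lemma 7.2.** $\ 1-r_*\le2\sqrt n\,(1-a)+L^{1-1/n}\,\mathcal C^{1/n}$.

*Proof.* The Möbius map of $\mathbb A$ onto the eccentric annulus has conformal factor $(1-s^2)|e+sx|^{-2}$. This function is superharmonic for $n\ge4$. So the images of the radial segments have average length at most $1-s^2\le2(1-a)$. Along each of them $|f|$ passes from $r_*$ to $1$. Integrate
$$|D_xf|\le\sqrt n+(|D_xf|^2-n)_+^{1/2}$$
along these curves, average over $\omega$, and apply Hölder's inequality. ∎

### 7.3. The radial weight

If $a=0$, take $w=W$ and $y=\eta$. Then (7.2) and (7.3) give $\mathscr E_h\ge\mathscr E_{h^\circ}$. Equality requires $\xi=0$ and $\hat g=0$, so that $h$ is a rotation of $h^\circ$. It will therefore suffice to exclude the case $a>0$.

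For $a>0$ we use the radial weight with a pause at $t_*$, where $(W\eta)'=0$.

* If $t_*<0$, put $\tau(t)=\max(t,t_*)$.
* If $t_*\ge0$, put $\tau(t)=t+\ell$ for $t\le t_*-\ell$, $\tau(t)=t_*$ on $[t_*-\ell,t_*]$, and $\tau(t)=t$ afterwards.

Then $w=W\circ\tau$ and $y=\eta\circ\tau$ satisfy $(wy)'=w(m-y^2)$. Set
$$\Gamma=\frac1{(wy)(-\ell)}+\int_{-\ell}^{t_1}\frac{dt}w .$$

**Lemma 7.3.** *Let $0<\delta\le\frac12$ and $0<\varepsilon\le1$. Suppose that $t_1\ge\max(0,t_*)$ and*
$$\rho_1\ge\delta,\qquad L-t_1\ge\delta,\qquad \frac a{1-\rho_1}\le1-\delta,\qquad\eta(t_1)-1\le\varepsilon .$$
*If $\mathscr E_h\le\mathscr E_{h^\circ}$, then*
$$
\big(1-(n/\delta)^C\varepsilon^{1/4}\big)\,na^2\le2mq\,\ell\,\Gamma .
$$

*Proof.* Let $\Pi$ denote any quantity bounded by $(n/\delta)^C$. We may assume that $\Pi\varepsilon^{1/4}$ is small. By (7.1), $\ell\le\Pi a^2$. On $[t_1,L]$ we have $|b|\le\Pi a$ and $H=e^{t-L}(1+O(\Pi\varepsilon))$. There, by (2.1),
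$$W(\eta-1)\le\Pi q,\qquad W\ge\frac q{3\varepsilon}.$$

*The main terms.* Let $\tau_0=\tau(-\ell)\le0$, and consider
$$
T(\tau_0)=\tfrac n2\big[(W\eta)(L)-(W\eta)(\tau_0)r_*^2\big]-\tfrac{n-2}2\int_{\tau_0}^LW^{\frac n{n-2}} .
$$
We have $T(0)=\mathscr E_{h^\circ}$. If $t_*<0$, then on $[t_*,0]$ we have $\eta^2\le m$ and $H\le r_*$, so
$$T'\le-\tfrac n2W(mH^2-X^2)+\tfrac{n-2}2W(X^2+mH^2)=mq .$$
Hence $T(\tau_0)\ge\mathscr E_{h^\circ}+mq\tau_0$ in both cases. The pause has length $\ell+\tau_0$ and costs $\frac{n-2}2\lambda^n=mq$ per unit length. The main terms thus add up to at least $\mathscr E_{h^\circ}-mq\ell$.

*The remainders.* For $t<t_1$ we have $v'=\int\xi$. By Cauchy–Schwarz,
$$(wy)(-\ell)|v(-\ell)|^2+\int_{-\ell}^{t_1}w\|\xi\|^2\,dt\ge\frac{|v(t_1)|^2}\Gamma .$$
For $t>t_1$, parity gives $|\int\theta_1|g|^2|\le2\|\hat g\|$, since $\|g\|\le1$. By Lemma 7.1, the bracket in (7.2) is at least
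$$\delta(\|\xi\|^2+\|\hat g\|^2)-\Pi a^2(\eta-1)^2 .$$
Altogether, $\mathscr E_h\le\mathscr E_{h^\circ}$ implies
$$
\frac{n|v(t_1)|^2}{2\Gamma}+\frac{n\delta}2\int_{t_1}^LW(\|\xi\|^2+\|\hat g\|^2)\,dt\le mq\ell+\Pi\varepsilon qa^2. \tag{7.5}
$$
In particular, the function $j=\|\xi\|+\|\hat g\|$ satisfies $\int_{t_1}^Lj\le\Pi\sqrt\varepsilon\,a$.

*The displacement of the mean.* Write $g=A(t)\theta+\hat g$. Insert $f_t=\Lambda(\xi+\eta g)+b\nabla_{e^\top}g$ into the derivatives of $v$, $A$ and $\|g\|^2$, and integrate by parts on $\mathbb S$. By parity, on $[t_1,L]$,
$$
v'=\frac{b(\eta+m)}n\,Ae+O(\Pi j),\qquad A'=\eta A+O(\Pi j),\qquad (\|g\|^2)'=2\eta\|g\|^2+O(\Pi j).
$$
Since $\|\hat g\|^2=\|g\|^2-|A|^2/n$ and $\|\hat g\|\le1$, it follows that $|(\|\hat g\|^2)'|\le\Pi j$. Hence $\|\hat g(L)\|^2\le\Pi\sqrt\varepsilon$.

On the outer sphere $|g|=1$, so $\big\||A(L)\theta|-1\big\|\le\|\hat g(L)\|$. For a symmetric matrix $S$ we have $\int(\theta\cdot S\theta)^2\ge2|S|^2/(n(n+2))$. Applying this to $S=A(L)^TA(L)-I$, we conclude that
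$$|A(L)e|\ge1-\Pi\varepsilon^{1/4}.$$

Finally, $A(t)=H(t)A(L)+O(\Pi\sqrt\varepsilon\,a)$, $v(L)=0$, and $-b\int_{t_1}^Le^{t-L}dt=a$. Integrating $v'$, we find
$$|v(t_1)|\ge(1-\Pi\varepsilon^{1/4})a .$$
Insert this in (7.5) and use $a^2\le\ell$. ∎

## 8. Proofs of Theorems 1.1 and 1.3

### 8.1. Completion of the proof of Theorem 1.1

It remains to treat large $n$, with $\eta(0)\le\alpha_c$ and $L>1/(6\sqrt n)$. Here $t_*\le0$ and $1-r^2\ge1/(C\sqrt n)$. By (2.1) and (2.2),
$$
q\le r_*^nG(\alpha_c)\le\frac{CKr_*^n}n,\qquad \log\frac r{r_*}=\int_0^L(\eta-1)\,dt\le\frac C{n^2}.
$$
Suppose that $\mathscr E_h\le\mathscr E_{h^\circ}$ and $a>0$.

**Case 1: $\ell\ge1/n$.** Then $\rho_0/r_*\le e^{-1/n+C/n^2}$. The function $\frac n2x^{n-2}-\frac{n-2}2x^n$ increases on $[0,1]$, and its value at this bound tends to $2/e<3/4$. So (7.4) gives
$$\mathscr E_h\ge K(1-\tfrac34r_*^n)>K(1-r_*^n)+q .$$
This contradicts Lemma 2.1(i).

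**Case 2: $\ell<1/n$.** Now $s^2(1-r^2)\le as\le1/n$. Hence $s^2\le C/\sqrt n$ and $a\le4s(1-r)$. Choose $\rho_1=\max(\sqrt r,\frac12)$, so that $a/(1-\rho_1)\le8s$ and $t_1\ge L/2$. Since
$$K(\eta(t_1)^2-1)\le G(\alpha_c)e^{-nt_1},$$
Lemma 7.3 applies with $\delta=1/(12\sqrt n)$ and $\varepsilon=Ce^{-\sqrt n/12}$.

For $t\ge t_*$ we have $1\le W'/W\le n-2$, which gives $\Gamma\le5/W(0)$. Also $mq\le m(\alpha_c^2-1)W(0)\le6W(0)$. The lemma and (7.1) now yield
$$(1-o(1))\,na^2\le60\,\ell\le C\sqrt n\,a^2 .$$
This is impossible for large $n$. ∎

### 8.2. No upper bound for wide annuli

**Proposition 8.1.** *For each $0<\vartheta<1$ there is $L_0$, independent of $n$, such that $h^\circ$ is the minimizer for every expanding target whenever*
$$L\ge L_0\qquad\text{and}\qquad e^{\pi/\sqrt m}\sqrt n\,Le^{-L}\le\vartheta .$$

*Proof.* Below, $o(1)$ refers to $L\to\infty$, uniformly in $n$ and in the target. By Lemma 2.1(iii), $\lambda L\le\vartheta+o(1)$. Put $\delta_0=(1-\vartheta)/4$, and suppose that $\mathscr E_h\le\mathscr E_{h^\circ}$ and $a>0$.

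**Case 1: $1-a<\delta_0/\sqrt n$.** Lemma 7.2 gives
$$\mathcal C\ge(1-r-2\delta_0)^nL^{1-n}>\lambda^n>q .$$
By (7.4), this contradicts Lemma 2.1(i).

**Case 2: $1-a\ge\delta_0/\sqrt n$.** Take $\rho_1=(1-a)/2$ and $\delta=\delta_0/(2\sqrt n)$. Then $e^{t_1}=\rho_1/r\ge\delta_0L/2$. By Lemma 2.1(iii), Lemma 7.3 applies with $\varepsilon=(2e^2/(\delta_0L))^n$, and $(n/\delta)^C\varepsilon^{1/4}=o(1)$.

Lemma 2.1(ii) gives $\Gamma\le(\ell+5)\lambda^{2-n}$. Also $\ell\le\log(\sqrt n/\delta_0)\le L$. By Lemma 7.3, Lemma 2.1(i) and (7.1),
$$
(1-o(1))\,a^2\le\lambda^2\ell(\ell+5)\le\frac{\lambda^2(L+5)^2}{1-r^2}\,a^2\le(\vartheta^2+o(1))\,a^2 .
$$
This is again a contradiction. ∎

It follows that $\rho_n<\infty$ for every $n$, and that $\limsup\rho_n/(\sqrt n\log n)\le\frac12$.

### 8.3. The failure of radial symmetry although $\mathcal I>0$

Let $1/r=c\sqrt n\log n$ with $0<c<\frac12$. As $n\to\infty$, we have $\lambda\to0$ uniformly in the target, and
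$$\sqrt n\,rL\to\frac1{2c}>1 .$$

Since $W^{n/(n-2)}\ge q$, (2.1) gives $H\le X\le H+q^{1/n}$. Integrating by parts,
$$
\mathcal I=X(L)-r_*X(0)-\int_{r_*}^1X\,dH\ge\frac{1-r_*^2}2-q^{1/n}>0 .
$$

Fix a large $n$ and let $r_*\to0$. Then eventually $t_*\ge0$. Moreover $\eta(L)\le2$, and $(WX)(0)\le(WX)(L)$ stays bounded. By (2.3), (2.4) and Lemma 2.1,
$$
\liminf_{r_*\to0}\mathscr E_{h^\circ}\ge K+\tfrac19(\sqrt n\,r)^n. \tag{8.1}
$$

To construct a competitor, choose the eccentric image of $\mathbb A$ with $\rho_0=r^3$. The formulas for $a$ and $\rho_0$ give $1-a^2+\rho_0^2=\rho_0(r+1/r)$, and hence $1-a\ge r^2/2$.

Let $d(x)$ be the distance from $x$ to the segment $[0,ae]$, and put $L_1=L-\log4$. Define
$$
\chi=0\ \text{ for }d\le2r^3,\qquad \chi=\frac1{L_1}\log\frac d{2r^3}\ \text{ for }2r^3\le d\le\frac{r^2}2,\qquad\chi=1\ \text{ for }d\ge\frac{r^2}2 .
$$
Then $\chi=1$ on the unit sphere. Also $\chi$ is nondecreasing along rays from the origin, because $d$ is convex and $d(0)=0$.

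Let $\psi$ be a diffeomorphism of the closed ball that is the identity outside $\{d<2r^3\}$ and carries $B(ae,r^3)$ onto $B(0,r^3)$. The map
$$
f_\epsilon=\big((1-\epsilon)\chi+\epsilon\big)\,\psi
$$
is the composition of $\psi$ with $y\mapsto((1-\epsilon)\chi(y)+\epsilon)y$. It is therefore a homeomorphism of the eccentric annulus onto $\mathbb A(\epsilon r^3,1)$. As $\epsilon\to0$, it converges in $\mathscr W^{1,\infty}$ to $\chi(x)x$.

The region where $\chi=1$ contributes at most $K$ to the energy of this limit. In the transition region, $\sqrt n\,L_1d\le\sqrt n\,L_1r^2/2=o(1)$, so
$$|D_x(\chi x)|\le\sqrt n+\frac1{L_1d}\le\frac{1+o(1)}{L\,d}.$$
Splitting that region into its cylindrical part and two caps, we get
$$\omega_{n-1}^{-1}\int d^{-n}dx\le L_1+\sqrt n\,r^{-3}=(1+o(1))^n .$$
The limiting energy is therefore at most
$$K+\Big(\frac{1+o(1)}L\Big)^n .$$
For large $n$ this is smaller than the right side of (8.1), since $\sqrt n\,rL\to1/(2c)>1$. Thus $h^\circ$ is not minimal for small $r_*$, and $\rho_n\ge c\sqrt n\log n$. This completes the proof of Theorem 1.3. ∎
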